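\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ACR}{\mathrm{ACR}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\sA}{\mathsf{A}}

\begin{document}
\title{Packing Many Resources in Large Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller holds $d$ resources, each with capacity at least $k$, and must accept or reject a sequence of i.i.d.\ requests with random rewards and random consumption vectors. We compare the best online policy with a prophet when the distribution is fixed, the rewards have extreme value index $\gamma\in(0,1)$, and the number of requests grows. For $k$ identical units, Kong and Murthy showed that the relative loss is asymptotic to $\gamma(1-\gamma)\log k/(2k)$, and they asked what happens under multiple constraints with random coefficients. We show that the limit ratio is determined by the capacities, the index and a spectral measure, and that the last cannot be omitted. We then find the worst-case loss. It is $(1+o(1))\,\gamma(1-\gamma)\,d\log(k/d^2)/(2k)$ when $d=o(\sqrt k)$, and it has order $\min\{1,\sqrt{\log(2+d^2/k)/k}\}$ when $d=\Omega(\sqrt k)$. Thus a large market brings the loss below order $1/\sqrt k$ exactly when there are $o(\sqrt k)$ resources. Our guarantees need no non-degeneracy assumption.
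\end{abstract}

\section{Introduction}

Prophet inequalities measure what a seller loses by answering requests on the spot instead of in hindsight. With one item and $n$ i.i.d.\ buyers, the best online policy secures about $0.745$ of the prophet's value in the worst case \cite{HK,CFHOV}. The distributions that force this bound change with $n$. If one distribution is fixed and the market grows, extreme value theory reduces the ratio to a function of one number, the extreme value index $\gamma$, and the guarantee rises to $0.776$ \cite{KK}. Kong and Murthy \cite{KM} recently extended this picture to $k$ identical units. They proved that there is no loss for $\gamma\le 0$, and that the relative loss is $\gamma(1-\gamma)\log k/(2k)+O(1/k)$ for $\gamma\in(0,1)$.

Many sellers hold more than one resource. An itinerary takes seats on several flights, and a computing job takes processors, memory and bandwidth in amounts that vary from job to job. Kong and Murthy \cite[Section 8]{KM} leave two questions open for such problems. Does an extreme value summary of the instance still govern performance under multiple constraints with random coefficients? If so, what replaces the tail index? In this work, we answer both questions for heavy-tailed rewards, and we determine how the optimal guarantee depends on the number of resources.

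\subsection{Our Results and Contribution}

There are $d$ resources with capacities $b_1,\dots,b_d\ge k$. A request offers a reward $R$ and consumes a vector $A\in[0,1]^d$, which may be correlated with $R$. Let $\ALG_n$ and $\OPT_n$ be the expected rewards of the best online policy and of the prophet on $n$ i.i.d.\ requests with law $F$. We study the {\it asymptotic competitive ratio}
\[
\ACR(F,b)=\lim_{n\to\infty}\ALG_n/\OPT_n ,
\]
and we call $1-\ACR(F,b)$ the {\it loss}. Table~\ref{tab} collects our bounds.

\paragraph{The Limit Ratio.} The {\it spectral measure} $\mu$ is the limit law of the consumption of a request whose reward is very large. We prove that the ratio exists and depends on $F$ only through the pair $(\gamma,\mu)$. The index alone is not enough: with $\gamma$, $d$ and the capacities held equal, changing $\mu$ can change the loss by a factor that tends to $d$ as $k$ grows.

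\paragraph{Few Resources.} For $d=o(\sqrt k)$ we find the worst-case loss together with its leading constant. It is asymptotic to
\[
\frac{\gamma(1-\gamma)}{2}\cdot\frac dk\,\log\frac{k}{d^2}.
\]
The error term is uniform over all instances. In particular, constraints may be parallel, nearly parallel, or binding at price zero. For $d=1$ this extends the leading term of \cite{KM} from identical units to knapsacks with random sizes.

\paragraph{Many Resources.} For $d=\Omega(\sqrt k)$ we find the order of the worst-case loss. It is $1/\sqrt k$ when $d$ is comparable to $\sqrt k$. Once $d\ge k^{1/2+\varepsilon}$, it is as large as the order $\sqrt{\log d/k}$ that is known for arbitrary distributions. At that point the large market no longer improves the rate.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
Setting & Worst-case loss & Reference\\
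\hline\hline
$k$ identical units & $\frac{\gamma(1-\gamma)}{2k}\log k+O(1/k)$ & \cite{KM}\\
\hline
$k\ge 3d^2$ & $\frac dk\Big(\frac{\gamma(1-\gamma)}{2}\log\frac k{d^2}+O\big(\sqrt{\log (k/d^2)}\big)\Big)$ & Thm.~\ref{thm:up}(b), Thm.~\ref{thm:low}(b)\\
\hline
$k\le 3d^2$ & $\Theta\big(\min\{1,\sqrt{\log(2+d^2/k)/k}\}\big)$ & Thm.~\ref{thm:up}(a), Thm.~\ref{thm:low}(a)\\
\hline
\end{tabular}
\caption{Loss against the prophet in a large market with a fixed index $\gamma\in(0,1)$.}
\label{tab}
\end{table}

\subsection{Related Work}

Kennedy and Kertz \cite{KK} began the study of prophet inequalities through extreme value theory. Correa, Livanos, Pizarro and Verdugo \cite{CLPV} treat fixed prices for $k$ units in this regime, and we use their formula for the expected sum of the top order statistics. The work closest to ours is \cite{KM}. Our limit market has constant demand elasticity, a model that has been analyzed for one resource in \cite{MtV} and, with variable order sizes, in \cite{BS}.

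For online packing without assumptions on the rewards, a loss of $O(\sqrt{\log d/k})$ is achievable \cite{KRTV} and cannot be improved in general \cite{AWY,DJSW}. When capacities grow in proportion to $n$ and rewards are continuous, logarithmic regret is known for the knapsack problem \cite{Lue}, for network pricing \cite{Jas} and for online linear programs \cite{LY,Bray}. The multi-resource results among these assume a non-degenerate fluid relaxation; degenerate instances are studied in \cite{JMZ,Zha}. This literature takes a different limit from ours, and its constants depend on the instance.

Our proofs adapt several known ideas. The fluid benchmark goes back to Gallego and van Ryzin \cite{GvR}. Our policy for few resources is a regularized form of the linear correction of Jasin \cite{Jas}. For many resources we use Maurey's sampling argument \cite{Pis} as it is used for convex aggregation in statistics \cite{Nem,Tsy}, where a similar change of rate occurs at the square root of the sample size. Our lower bounds use the logarithmic transformation of stochastic control \cite{Fle}.

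\section{Preliminaries}

Vector inequalities are coordinatewise, and $\one$ is the all-ones vector. The letters $C$ and $c$ denote positive absolute constants that may change from line to line. An instance consists of capacities $b\ge\one$ and a law $F$ of $(R,A)$ on $\RR_+\times[0,1]^d$. A set of requests is {\it feasible} if its total consumption is at most $b$. An online policy knows $F$ and $n$, and it accepts or rejects each request, in full and irrevocably, upon seeing $(R,A)$. We assume that $\|A\|_\infty\ge\varepsilon_0$ almost surely for some $\varepsilon_0>0$. A feasible set then has at most $K=\|b\|_1/\varepsilon_0$ members. None of our bounds depends on $\varepsilon_0$.

\begin{definition}
The law $F$ satisfies the {\it extreme value condition} with index $\gamma\in(0,1)$ and spectral measure $\mu$ if $u\mapsto\PP(R>u)$ is regularly varying with exponent $-\alpha$, where $\alpha=1/\gamma$, and the law of $A$ given $R>u$ converges to $\mu$ in total variation as $u\to\infty$.
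\end{definition}

For example, the condition holds when $R=s(A)Y$, where $s$ is positive and bounded and $Y$ is independent of $A$ with a regularly varying tail of exponent $-\alpha$. Then $\mu$ has density proportional to $s^\alpha$ with respect to the law of $A$. Weak convergence would not be enough to identify the limit. If $d=b=1$ and $R\ge1$, then $A=1/2$ and $A=1/2+1/(2R)$ have the same weak limit, but the first leaves room for two requests and the second for only one.

Lighter tails cause no loss, at least when $A$ takes finitely many values. Suppose that, given each value $a$, the reward is in the Gumbel or reversed Weibull domain, and let $u_a$ be the $(1-1/n)$-quantile of this conditional law. It is standard \cite{dHF} that the maximum of $n$ samples divided by $u_a$ tends to $1$ in $L^1$, and that the expected number of samples above $(1-\varepsilon)u_a$ diverges. Let $N$ maximize $\sum_aN_au_a$ over feasible integer vectors. The prophet earns at most $1+o(1)$ times this sum. Accepting, for each $a$, the first $N_a$ requests above $(1-\varepsilon)u_a$ earns $1-\varepsilon-o(1)$ times it. We therefore take $\gamma\in(0,1)$ from now on.

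Let $\mu$ be a finite nonzero measure on $[0,1]^d$ whose support avoids the origin. In the {\it Poisson market} $(\mu,b)$, requests $(r,a)$ arrive during $[0,1]$ as a Poisson process with intensity
\[
\mathrm{d}t\cdot\alpha r^{-\alpha-1}\dd r\cdot\mu(\mathrm{d}a).
\]
A policy is a predictable acceptance rule, possibly randomized, that always keeps the accepted set feasible. We write $\ALG(\mu,b)$ and $\OPT(\mu,b)$ for the optimal online value and the prophet's value. Multiplying $\mu$ by $s$ has the same effect as multiplying all rewards by $s^\gamma$. A market of duration $\tau$ is equivalent to the market $(\tau\mu,b)$. We compute expectations of sums over accepted requests by the compensation formula \cite{Bre}.

\section{Guarantees for Multiple Resources in Large Markets}

\subsection{The Limit Ratio}

Our first result identifies the summary of the instance that governs performance.

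\begin{theorem}\label{thm:limit}
If $F$ satisfies the extreme value condition with index $\gamma$ and spectral measure $\mu$, then $\ACR(F,b)$ exists and equals $\ALG(\mu,b)/\OPT(\mu,b)$.
\end{theorem}

The proof is in Appendix~\ref{app:limit}. The ratio of every Poisson market with $b\ge\one$ arises in this way: take $R$ to be Pareto and $A$ independent of $R$, with law proportional to $\mu$.

\subsection{Optimal Guarantees}

The next two theorems give matching bounds. In both we write
\[
L=\log(2+d^2/k)\qquad\text{and}\qquad\Lambda=\log(k/d^2).
\]

\begin{theorem}\label{thm:up}
Let $k\ge1$ and $b\ge k\one$, and let $F$ satisfy the extreme value condition with index $\gamma$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item We have $1-\ACR(F,b)\le C\sqrt{L/k}$.
\item If $k\ge3d^2$, then $\displaystyle 1-\ACR(F,b)\le\frac dk\Big(\frac{\gamma(1-\gamma)}2\Lambda+C\sqrt\Lambda\Big)$.
\end{enumerate}
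\end{theorem}

\begin{theorem}\label{thm:low}
For every $\gamma\in(0,1)$, $d\ge1$ and $k\ge1$, there is an instance with $d$ resources, capacities $b\ge k\one$ and index $\gamma$ for which the following holds.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $k<3d^2$, then $1-\ACR(F,b)\ge c\,\gamma(1-\gamma)\min\{1,\sqrt{L/k}\}$.
\item If $k\ge3d^2$, then $\displaystyle 1-\ACR(F,b)\ge\frac{\gamma(1-\gamma)}2\cdot\frac dk\big(\Lambda-C\log(1+\Lambda)\big)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:up} is proved in Appendix~\ref{app:up}, and Theorem~\ref{thm:low} in Appendix~\ref{app:low}. The hard instances have finitely many consumption vectors and Pareto rewards.

Let $\loss_\gamma(d,k)$ be the supremum of the loss over instances with index $\gamma$, $d$ resources and capacities at least $k$. It is non-increasing in $k$. It is non-decreasing in $d$, because a resource can be duplicated. Combining these facts with the two theorems gives the following.

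\begin{corollary}
Fix $\gamma\in(0,1)$, let $k\to\infty$, and let $d$ depend on $k$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item If $d=o(\sqrt k)$, then $\loss_\gamma(d,k)=(1+o(1))\,\gamma(1-\gamma)\,d\log(k/d^2)/(2k)$. The supremum over all $\gamma\in(0,1)$ is $(1+o(1))\,d\log(k/d^2)/(8k)$.
\item We have $\loss_\gamma(d,k)=o(1/\sqrt k)$ if and only if $d=o(\sqrt k)$.
\item If $k^{1/2+\varepsilon}\le d\le e^k$ for a fixed $\varepsilon>0$, then $\loss_\gamma(d,k)=\Theta(\sqrt{\log d/k})$.
\end{enumerate}
\end{corollary}

Part (a) shows that the spectral measure cannot be dropped from Theorem~\ref{thm:limit}. Fix $d$ and an integer $k$, and rescale the constraints of the hard instance so that $b=k\one$. The instance with $A=\one$ has the same index and capacities, but it is a $k$-unit problem, so its loss is asymptotically $d$ times smaller.

The factor $\log(k/d^2)$ has a simple interpretation. Each time the remaining horizon shrinks by a constant factor, the seller must correct $d$ independent fluctuations in consumption, at a constant cost for each. Corrections stop being worthwhile when the remaining capacity is about $d^2$, because a safety margin of order $d$ then absorbs the fluctuations. We do not determine the leading constant when $d=\Omega(\sqrt k)$.

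\appendix

\section{The Limit Ratio: Proof of Theorem \ref{thm:limit}}\label{app:limit}

Choose $u_n$ with $n\PP(R>u_n)\to1$, and divide all rewards by $u_n$. We show that the rescaled values converge to $\ALG(\mu,b)$ and $\OPT(\mu,b)$. This suffices, because $\OPT(\mu,b)>0$.

Fix $\varepsilon>0$ and a positive multiple $J$ of $\varepsilon$. Round each reward down to the largest multiple of $\varepsilon$ in $[0,J]$ that lies strictly below it, leaving zero rewards unchanged. The reward of any feasible set drops by at most $K\varepsilon$ plus the sum of $(r-J)^+$ over all requests. In the Poisson market this sum has expectation $J^{1-\alpha}/(\alpha-1)$. In the $n$th market its expectation converges to the same number, by Karamata's theorem \cite[Theorem B.1.5]{dHF}. Since we can let $\varepsilon\to0$ and $J\to\infty$ at the end, it is enough to prove convergence for the rounded rewards.

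Discard the requests with rounded reward zero, and reveal only the rounded reward and the consumption of the others. This changes no value, since the hidden information affects neither payoffs nor future arrivals. In the $n$th market, place request $i$ at an independent uniform time in $((i-1)/n,i/n]$. This changes no value either.

For each of the finitely many levels $x\in\{\varepsilon,2\varepsilon,\dots,J\}$, the extreme value condition gives
\[
n\,\PP(R>xu_n,\ A\in\cdot\,)\to x^{-\alpha}\mu\qquad\text{in total variation.}
\]
The Poisson market has two or more remaining requests in a given interval with probability $O(1/n^2)$. Hence, on each of the $n$ intervals, the laws of the remaining requests in the two markets are at total variation distance $o(1/n)$. The intervals are independent, so the distance on $[0,1]$ is $o(1)$. The payoff of the prophet, and that of every policy, is a function of these requests with values in $[0,KJ]$. Its expectations in the two markets therefore differ by $o(1)$, uniformly over policies. \qed

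\section{Guarantees: Proof of Theorem \ref{thm:up}}\label{app:up}

By Theorem~\ref{thm:limit} we may work in the Poisson market. We compare the online value with a fluid relaxation, and we obtain both parts of the theorem from one lemma on perturbations of the fluid solution.

\subsection{The Fluid Relaxation: Technical Preliminaries}

Accepting the rewards above $x^{-\gamma}$ yields requests at rate $x$ and reward at rate $x^{1-\gamma}/(1-\gamma)$, per unit of $\mu$. No other acceptance set with rate $x$ yields more. We define
\[
V(\mu,b)=\sup\Big\{\int\frac{x(a)^{1-\gamma}}{1-\gamma}\dd\mu\ :\ x\ge0,\ \int a\,x(a)\dd\mu\le b\Big\}.
\]
We will use the inequality
\begin{equation}\label{eq:young}
\frac{x^{1-\gamma}}{1-\gamma}\le sx+\frac{s^{1-\alpha}}{\alpha-1}\qquad(x\ge0,\ s>0),
\end{equation}
which is an equality at $x=s^{-\alpha}$.

\begin{lemma}\label{lem:fluid}
For every $p\in\RR^d_+$, both $\OPT(\mu,b)$ and $V(\mu,b)$ are at most
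\[
\Phi(p)=p\cdot b+\frac1{\alpha-1}\int(p\cdot a)^{1-\alpha}\dd\mu .
\]
Moreover, there is $p$ such that the measure $\nu=(p\cdot a)^{-\alpha}\mu$ is finite and
\[
\int a\dd\nu\le b,\qquad\int p\cdot a\dd\nu=p\cdot b,\qquad V(\mu,b)=\Phi(p)=\frac{p\cdot b}{1-\gamma}.
\]
In particular, $\OPT(\mu,b)\le V(\mu,b)$.
\end{lemma}

\begin{proof}
A feasible set earns at most $p\cdot b$ plus the sum of $(r-p\cdot a)^+$ over all requests. This quantity has expectation $\Phi(p)$. The bound on $V$ follows from \eqref{eq:young}.

The function $\Phi$ is convex, lower semicontinuous, finite at $\one$ and at least $p\cdot b$, so it has a minimizer $p$. Its right derivatives in the coordinate directions are non-negative there. By monotone convergence this says that $\int a\dd\nu\le b$. As the support of $\mu$ avoids the origin, $\nu$ is finite. The derivative of $s\mapsto\Phi(sp)$ vanishes at $s=1$, which gives $\int p\cdot a\dd\nu=p\cdot b$. Thus $\Phi(p)=p\cdot b/(1-\gamma)$, and $x=(p\cdot a)^{-\alpha}$ attains this value.
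\end{proof}

Fix $\gamma$ and $d$. For $k>0$, let $\delta(k)\in[0,1]$ be the supremum of $1-\ALG(\mu,b)/V(\mu,b)$ over all Poisson markets with $b\ge k\one$. By Lemma~\ref{lem:fluid}, it suffices to prove the two bounds of Theorem~\ref{thm:up} for $\delta(k)$.

Take such a market with $k\ge1$. Multiply constraint $j$ by $k/b_j$, and then rescale the rewards, so that
\[
b=k\one,\qquad\|p\|_1=1,\qquad V=k/(1-\gamma).
\]
Then $p\cdot a\le1$, and the matrix $\Sigma=\int aa^\top\dd\nu$ has diagonal entries at most $k$.

Suppose that we post the price $(p\cdot a)(1+y(a))^{-\gamma}$ for the bundle $a$. Sales then occur with intensity $(1+y)\nu$, and reward accrues at rate
\begin{equation}\label{eq:rate}
w(y)=\int(p\cdot a)\frac{(1+y)^{1-\gamma}}{1-\gamma}\dd\nu=V+\int(p\cdot a)\big(y-\ell(y)\big)\dd\nu,
\end{equation}
where
\[
\ell(y)=y+\frac{1-(1+y)^{1-\gamma}}{1-\gamma}\ge0\qquad(y\ge-1).
\]
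We have $\ell(0)=\ell'(0)=0$ and $\ell''(y)=\gamma(1+y)^{-1-\gamma}$. By Taylor's theorem,
\begin{equation}\label{eq:ell}
\ell(y)\le y^2\quad\text{and}\quad\ell(y)\le\tfrac\gamma2y^2+|y|^3\qquad\text{for }|y|\le\tfrac14.
\end{equation}

Fix $\tau\in(0,1)$ and put $T=1-\tau$. A {\it control} is a predictable family $y_t(a)\in[-\frac14,\frac14]$, $t\in[0,1]$, which we use as follows. We post the prices given by $y_t$, and we let $S_t$ be the consumption up to time $t$. We stop at the time $\sigma$ at which some remaining capacity first falls below $1$, or at $\sigma=T$ if this has not happened before. Up to time $\sigma$ every request fits. For $t>\sigma$ we require that $y_t$ equal a single function $y_+$ known at time $\sigma$; it is a plan for the rest of the horizon. The process
\[
M_t=S_{t\wedge\sigma}-\int_0^{t\wedge\sigma}\!\!\int a\,(1+y_s)\dd\nu\dd s
\]
is a martingale. The {\it excess} of the control is
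\[
X=\Big\|M_\sigma+\int_0^1\!\!\int a\,y_t\dd\nu\dd t\Big\|_\infty .
\]
It measures how far past consumption plus planned consumption is from $\int a\dd\nu$. The following is our main technical lemma.

\begin{lemma}\label{lem:main}
For every $\tau\in(0,1)$ and every control,
\[
1-\frac{\ALG}{V}\le\frac{1-\gamma}k\,\EE\int_0^1\!\!\int\ell(y_t)\dd\nu\dd t+\frac{16(\EE X+1)}k+\frac{5\tau}4\,\delta\Big(\frac{2\tau k}3\Big).
\]
\end{lemma}

We first deduce the two parts of the theorem, and we prove the lemma in Appendix~\ref{app:main}.

\subsection{Proof of Theorem \ref{thm:up}(a): Many Resources}

Write $L(k)=\log(2+d^2/k)$. We show that for every $k>0$,
\begin{equation}\label{eq:rec}
\delta(k)\le C\sqrt{L(k)/k}+\tfrac5{16}\,\delta(k/6).
\end{equation}
This is trivial unless $k\ge\max\{1,L(k)\}$, so assume that it is the case.

Take $\tau=1/4$ and $y_t=0$ for $t\le\sigma$. At time $\sigma$, let $z^*$ be the maximizer of least Euclidean norm of
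\[
Q(z)=z\cdot M_\sigma-\tfrac18z^\top\Sigma z\qquad\text{over }\|z\|_1\le\tfrac14 .
\]
Set $y_+(a)=-a\cdot z^*/(4(1-\sigma))$. Since $4(1-\sigma)\ge1$, we have $|y_+|\le1/4$.

The excess is the sup norm of $M_\sigma-\Sigma z^*/4=\nabla Q(z^*)$. By first-order optimality, $z^*$ maximizes $z\cdot\nabla Q(z^*)$ over the same ball, so $z^*\cdot\nabla Q(z^*)=X/4$. Therefore
\[
Q(z^*)=\tfrac14X+\tfrac18z^{*\top}\Sigma z^* .
\]
This gives $X\le4Q(z^*)$. Together with \eqref{eq:ell}, it also gives
\[
\int_0^1\!\!\int\ell(y_t)\dd\nu\dd t\le\frac{z^{*\top}\Sigma z^*}{16(1-\sigma)}\le2Q(z^*).
\]
Now \eqref{eq:rec} follows from Lemma~\ref{lem:main} and the next claim.

\begin{claim}
We have $\EE\,Q(z^*)\le C\sqrt{kL(k)}$.
\end{claim}

\begin{proof}
Fix $z$ in the ball and put $v=z/8$. The process
\[
\exp\Big(v\cdot M_t-(t\wedge\sigma)\int\big(e^{v\cdot a}-1-v\cdot a\big)\dd\nu\Big)
\]
is a martingale, and the integral in it is at most $v^\top\Sigma v$. Hence $\EE\,e^{Q(z)/8}\le1$. By Jensen's inequality, every finite subset $\mathcal Z$ of the ball satisfies $\EE\max_{\mathcal Z}Q\le8\log|\mathcal Z|$.

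Let $\mathcal Z$ consist of the averages of $s$ vectors from $\{0,\pm e_1/4,\dots,\pm e_d/4\}$, with repetitions allowed. Then $|\mathcal Z|\le\binom{2d+s}{s}\le(e(1+2d/s))^s$. Each $z$ in the ball is the mean of a distribution on these $2d+1$ vectors. The average $z'\in\mathcal Z$ of $s$ independent samples from it has mean $z$, and the mean of $z'^\top\Sigma z'$ is at most $z^\top\Sigma z+k/(16s)$. Consequently $Q(z)\le\max_{\mathcal Z}Q+k/(128s)$, and
\[
\EE\,Q(z^*)\le8s\log\big(e(1+2d/s)\big)+k/(128s).
\]
Write $L=L(k)$ and take $s=\lceil\sqrt{k/L}\,\rceil\le2\sqrt{k/L}$. Then $d/s\le\sqrt{Ld^2/k}\le e^L$, so the logarithm is at most $CL$. The claim follows.
\end{proof}

Finally, we iterate \eqref{eq:rec}. Since $\delta\le1$ and $L(k/6^i)\le(1+3i)L(k)$,
\[
\delta(k)\le C\sqrt{L(k)/k}\ \sum_{i\ge0}\Big(\frac{5\sqrt6}{16}\Big)^i\sqrt{1+3i}.
\]
The series converges because $5\sqrt6<16$. Thus $\delta(k)\le C\sqrt{L(k)/k}$ for every $k>0$. \qed

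\subsection{Proof of Theorem \ref{thm:up}(b): Few Resources}

Here $\Lambda\ge1$. Put $\tau=d^2/k=e^{-\Lambda}$ and $\lambda=d\Lambda$, and define
\[
G_t=(1-t)\Sigma+\lambda I,\qquad Z_t=\int_0^tG_s^{-1}\dd M_s .
\]
Let $y_t(a)$ be the projection of $-a\cdot Z_{t-}$ onto $[-\frac14,\frac14]$. Between sales, $Z$ solves a differential equation with a Lipschitz right-hand side, so the control is well defined. The martingale $Z$ is bounded, and it is constant after $\sigma$. The term $\lambda I$ is what lets us avoid any assumption on the rank or conditioning of $\Sigma$.

Let $q_t(a)=a^\top G_{t\wedge T}^{-1}a$. Then $q_t(a)\le d/\lambda=1/\Lambda$. Since $\operatorname{tr}(\Sigma G_t^{-1})\le d/(1-t)$, we also have
\begin{equation}\label{eq:trace}
\int_0^1\!\!\int q_t\dd\nu\dd t\le\int_0^T\frac{d}{1-t}\dd t+d=d(\Lambda+1).
\end{equation}

\begin{claim}\label{cl:mom}
We have $\EE\|Z_\sigma\|_2^2\le5d/(4\lambda)$. For all $t\in[0,1]$ and $a\in[0,1]^d$,
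\[
\EE(a\cdot Z_t)^2\le\Big(1+\frac2{\sqrt\Lambda}\Big)q_t(a)\qquad\text{and}\qquad\EE|a\cdot Z_t|^3\le\frac{5\,q_t(a)}{\sqrt\Lambda}.
\]
\end{claim}

\begin{proof}
Fix $v\in\RR^d$. A sale of $a'$ at time $s$ moves $v\cdot Z$ by $h_s(a')=v^\top G_s^{-1}a'$. The derivative of $G_s^{-1}$ is $G_s^{-1}\Sigma G_s^{-1}$, so
\[
\int_0^{t\wedge T}\!\!\int h_s^2\dd\nu\dd s\le v^\top G_{t\wedge T}^{-1}v .
\]
Moreover,
\begin{equation}\label{eq:iso}
\EE(v\cdot Z_t)^2=\EE\int_0^{t\wedge\sigma}\!\!\int h_s^2\,(1+y_s)\dd\nu\dd s\le\tfrac54\,v^\top G_{t\wedge T}^{-1}v .
\end{equation}
Summing over $v=e_1,\dots,e_d$ proves the first assertion. Taking $v=a$ gives $\EE(a\cdot Z_t)^2\le5/(4\Lambda)$. Hence $\EE|y_s(a')|\le2/\sqrt\Lambda$ for all $s$ and $a'$. Using this in the equality in \eqref{eq:iso} proves the second assertion.

For $v=a$ we have $|h_s|\le d/\lambda=1/\Lambda$. We apply the compensation formula to the fourth power, using $(x+h)^4-x^4-4x^3h\le(8x^2+3h^2)h^2$. This gives
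\[
\EE(a\cdot Z_t)^4\le\frac54\Big(\frac{10}\Lambda+\frac3{\Lambda^2}\Big)q_t(a)\le\frac{17\,q_t(a)}\Lambda .
\]
The last assertion follows from this, \eqref{eq:iso} and the Cauchy--Schwarz inequality.
\end{proof}

Since $|y_t(a)|\le|a\cdot Z_{t-}|$, Claim~\ref{cl:mom} together with \eqref{eq:ell} and \eqref{eq:trace} yields
\[
\EE\int_0^1\!\!\int\ell(y_t)\dd\nu\dd t\le\frac\gamma2\,d\Lambda+Cd\sqrt\Lambda .
\]

Next we bound the excess. Integration by parts gives $G_\sigma Z_\sigma=M_\sigma-\int_0^\sigma\Sigma Z_t\dd t$. As $Z$ is constant after $\sigma$, this means that $M_\sigma-\int_0^1\Sigma Z_t\dd t=\lambda Z_\sigma$. Therefore
\[
M_\sigma+\int_0^1\!\!\int a\,y_t\dd\nu\dd t=\lambda Z_\sigma+\int_0^1\!\!\int a\,(y_t+a\cdot Z_t)\dd\nu\dd t .
\]
For almost every $t$ we have $|y_t+a\cdot Z_t|=(|a\cdot Z_t|-\frac14)^+\le16|a\cdot Z_t|^3$. By Claim~\ref{cl:mom} and \eqref{eq:trace},
\[
\EE X\le\sqrt{5d\lambda/4}+80\,d(\Lambda+1)/\sqrt\Lambda\le Cd\sqrt\Lambda .
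\]

By the proof of part (a), $\tau\,\delta(2\tau k/3)=(d^2/k)\,\delta(2d^2/3)\le Cd/k$. Substituting these three bounds in Lemma~\ref{lem:main} completes the proof. \qed

\subsection{Proof of Lemma \ref{lem:main}}\label{app:main}

We run the control until $\sigma$, and then we continue optimally with the remaining capacity $b'=k\one-S_\sigma$. The expected reward up to $\sigma$ is $\EE\int_0^\sigma w(y_t)\dd t$. By \eqref{eq:rate} and $\|p\|_1=1$,
\[
\int_0^1w(y_t)\dd t\ge V-X-p\cdot M_\sigma-\int_0^1\!\!\int\ell(y_t)\dd\nu\dd t ,
\]
and $\EE M_\sigma=0$. Let $W=(1-\sigma)w(y_+)$ be the part of the left-hand side that comes after $\sigma$. Since $V=k/(1-\gamma)$, it suffices to show that the continuation value is always at least
\begin{equation}\label{eq:cont}
W-\frac{15(X+1)}{1-\gamma}-\frac{5\tau}4\,V\,\delta\Big(\frac{2\tau k}3\Big).
\end{equation}

Note that $W\le\frac54(1-\sigma)V$. Define
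\[
b''=\Big(k\one-\int a\dd\nu\Big)+(1-\sigma)\int a\,(1+y_+)\dd\nu .
\]
The definition of the excess gives $b'\ge b''-X\one$. Since $\int a\dd\nu\le k\one$ and $y_+\ge-\frac14$, we also have $b''\ge\frac34(1-\sigma)k\one$. There are three cases.

Suppose that $\sigma<T$. Then some coordinate of $b'$ is below $1$, so $\frac34(1-\sigma)k\le X+1$. Hence $W\le\frac53(X+1)/(1-\gamma)$, and \eqref{eq:cont} is not positive.

Suppose that $\sigma=T$ and $X>\tau k/12$. Then $W\le15X/(1-\gamma)$, and again \eqref{eq:cont} is not positive.

Suppose finally that $\sigma=T$ and $X\le\tau k/12$. Then $b'\ge\frac23\tau k\one$, and $b'\ge\theta b''$ for $\theta=1-4X/(3\tau k)\in(0,1]$. The function $x=\theta(1+y_+)(p\cdot a)^{-\alpha}$ is feasible in the program that defines $V(\tau\mu,b')$, and its value is $\theta^{1-\gamma}W\ge\theta W$. The remaining market is $(\tau\mu,b')$. By the definition of $\delta$, its online value is at least
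\[
\Big(1-\delta\Big(\frac{2\tau k}3\Big)\Big)\theta W\ge W-\frac{5X}{3(1-\gamma)}-\frac{5\tau}4\,V\,\delta\Big(\frac{2\tau k}3\Big).
\]
This is at least \eqref{eq:cont}. \qed

\section{Tightness: Proof of Theorem \ref{thm:low}}\label{app:low}

By Theorem~\ref{thm:limit} and the remark after it, we only need to construct Poisson markets. The next lemma reduces this task to finding a matrix with a large determinant.

\begin{lemma}\label{lem:det}
Let $\sA\in[0,1]^{d\times D}$ have no zero row. Let $\bar a_i$ be the average entry of its $i$th column, and suppose that $\bar a_i\ge\beta>0$ for all $i$. Let $B\in\RR^{D\times D}$ be invertible, with columns of $\ell_1$ norm at most $1$, and suppose that
\begin{equation}\label{eq:cone}
\sA x\le0\quad\Longrightarrow\quad\|Bx\|_1\le-\bar a\cdot x .
\end{equation}
Then, for every integer $m\ge1$ and every $\eta\in(0,\frac14]$, some Poisson market with capacities $b=m\sA\one$ has
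\[
1-\frac\ALG\OPT\ge\frac{\gamma(1-\gamma)}m\bigg(\beta(1-\eta)^3\log\frac{\eta\sqrt m\,|\det B|^{1/D}}3-1\bigg).
\]
\end{lemma}

We derive the theorem from this lemma before proving it.

\begin{proof}[Proof of Theorem \ref{thm:low}(b)]
By enlarging $C$, we may assume that $\Lambda$ exceeds any given absolute constant. Put $\eta=1/\Lambda$.

Consider the random $d\times d$ matrix with entries $1-\eta/2+(\eta/2)\xi_{ji}$, where the $\xi_{ji}$ are independent uniform signs. Its determinant is a multilinear polynomial in the signs. The part of degree $d$ consists of $d!$ monomials with coefficients $\pm(\eta/2)^d$. Distinct monomials are orthonormal, so the determinant has second moment at least $d!\,(\eta/2)^{2d}$. Since $d!\ge(d/e)^d$, there is a matrix $\sA\in\{1-\eta,1\}^{d\times d}$ with $|\det\sA|^{1/d}\ge\eta\sqrt d/4$.

Take $D=d$, $B=\sA/d$ and $\beta=1-\eta$. The columns of $B$ have $\ell_1$ norm $\bar a_i\le1$. If $\sA x\le0$, then $\|Bx\|_1=-\one^\top\sA x/d=-\bar a\cdot x$, so \eqref{eq:cone} holds. Let $m=\lceil k/((1-\eta)d)\rceil$. Then all capacities are at least $k$, and $k/d\le m\le(k/d)(1+3/\Lambda)$. Moreover,
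\[
\log\frac{\eta\sqrt m\,|\det B|^{1/d}}3\ge\log\frac{\eta^2\sqrt k}{12d}=\frac\Lambda2-\log(12\Lambda^2).
\]
Lemma~\ref{lem:det} now gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}(a)]
Suppose first that $d<8\sqrt k$, so that $L\le\log66$. Apply part (b) with capacity $C_1d^2\ge k$, where $C_1\ge3$ is a large absolute constant. The loss is at least $c\gamma(1-\gamma)/d$, and hence at least $c\gamma(1-\gamma)\sqrt{L/k}$.

Now suppose that $d\ge8\sqrt k$. Let $g=\lfloor\log_2(d/(4\sqrt k))\rfloor\ge1$, and note that $L\le7g$. Let $q$ be the least power of $4$ with $q\ge4$ and $q\ge\sqrt{k/g}$. Then
\[
q\le4\max\{1,\sqrt{k/g}\}\le4\sqrt k,\qquad\text{so}\qquad q2^g\le d .
\]
Let $H$ be the $q\times q$ Kronecker power of the $4\times4$ matrix $\one\one^\top-2I$. Its entries are $\pm1$, its rows sum to $\sqrt q$, and $HH^\top=qI$.

We index $q2^g$ resources by pairs $(j,s)\in[q]\times\{\pm1\}^g$, and $D=qg$ consumption vectors by pairs $(i,l)\in[q]\times[g]$. Set
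\[
\sA_{(j,s),(i,l)}=\frac{1+s_lH_{ji}}2 .
\]
Every column has average $\beta=1/2$. Every row has sum at least $g(q-\sqrt q)/2\ge qg/4$.

Write $x=(x^1,\dots,x^g)$ with $x^l\in\RR^q$. If $\sA x\le0$, then maximizing over $s$ gives
\[
\sum_{l=1}^g|(Hx^l)_j|\le-\one\cdot x\qquad\text{for every }j .
\]
Averaging over $j$ shows that \eqref{eq:cone} holds for the block diagonal matrix $B$ with $g$ blocks equal to $H/(2q)$. Its columns have $\ell_1$ norm $1/2$, and $|\det B|^{1/D}=1/(2\sqrt q)$.

Take $\eta=1/4$ and $m=C_2q$, where $C_2\ge4$ is an integer with $\frac{27}{128}\log(\sqrt{C_2}/24)\ge2$. All capacities are at least $q^2g\ge k$. By Lemma~\ref{lem:det}, the loss is at least
\[
\frac{\gamma(1-\gamma)}{C_2q}\ge c\,\gamma(1-\gamma)\min\{1,\sqrt{L/k}\}.
\]
We duplicate resources until there are exactly $d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:det}]
If $\sA x=0$, then \eqref{eq:cone} applied to $x$ and $-x$ gives $x=0$. So the columns of $\sA$ are distinct. Let $\mu$ give mass $m\bar a_i^{\alpha}$ to the $i$th column, and call the corresponding requests {\it type} $i$. Put
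\[
V_0=\frac{m}{1-\gamma}\sum_i\bar a_i .
\]
Lemma~\ref{lem:fluid} with $p=\one/d$ gives $\OPT\le V_0\le mD/(1-\gamma)$. It therefore suffices to prove
\begin{equation}\label{eq:two}
\OPT\ge V_0-\gamma D\qquad\text{and}\qquad\ALG\le V_0-\beta\kappa D\log\frac{\eta\sqrt m\,|\det B|^{1/D}}3,
\end{equation}
where $\kappa=\gamma(1-\eta)^3$.

The prophet can take the best $m$ requests of each type. The $l$th largest reward of type $i$ has expectation $\bar a_im^\gamma\Gamma(l-\gamma)/\Gamma(l)$. By \cite[Claim 1]{CLPV},
\[
\sum_{l=1}^m\frac{\Gamma(l-\gamma)}{\Gamma(l)}=\frac{\Gamma(m+1-\gamma)}{(1-\gamma)\Gamma(m)}.
\]
Wendel's inequality \cite{Wen} states that $\Gamma(m+s)/\Gamma(m)\ge m^s(1+s/m)^{s-1}$ for $s\in(0,1)$. The right-hand side is at least $m^s(1-s(1-s)/m)$. With $s=1-\gamma$, we find that type $i$ contributes at least $\bar a_i(m/(1-\gamma)-\gamma)$. This proves the first half of \eqref{eq:two}.

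Now fix an online policy. Let $N_t\in\mathbb Z^D$ count the accepted requests of each type. Write the acceptance intensity of type $i$ as $m(1+y_{t,i})$, where $y_{t,i}\ge-1$. These intensities are integrable, since the number of accepted requests is bounded. Type $i$ yields reward at rate at most
\[
m\bar a_i\frac{(1+y_{t,i})^{1-\gamma}}{1-\gamma}=m\bar a_i\Big(\frac1{1-\gamma}+y_{t,i}-\ell(y_{t,i})\Big),
\]
and $m\,\EE\int_0^1y_{t,i}\dd t=\EE N_{1,i}-m$. Feasibility means that $\sA(N_1-m\one)\le0$. By \eqref{eq:cone}, the expected reward of the policy falls short of $V_0$ by at least
\begin{equation}\label{eq:short}
\EE\Big[\|B(N_1-m\one)\|_1+\beta m\int_0^1\sum_i\ell(y_{t,i})\dd t\Big].
\end{equation}
To bound this from below we need an elementary inequality.

\begin{claim}\label{cl:leg}
If $|\Delta|\le\eta$ and $y\ge-1$, then $e^{-\Delta}-1+(1+y)\Delta\ge-\ell(y)/\kappa$.
\end{claim}

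\begin{proof}
Let $|\theta|\le\gamma\eta$. By \eqref{eq:young} with $x=1+y$ and $s=1+\theta$,
\[
\ell(y)+\theta y\ge f(\theta):=\frac1{1-\gamma}-(1+\theta)-\frac{(1+\theta)^{1-\alpha}}{\alpha-1}.
\]
We have $f(0)=f'(0)=0$. Since $(1-\gamma\eta)^\alpha\ge1-\eta$, we also have $|f''(\theta)|=\alpha(1+\theta)^{-\alpha-1}\le\alpha(1-\eta)^{-2}$ in this range. Taking $\theta=\kappa\Delta$ gives $\ell(y)/\kappa+y\Delta\ge-(1-\eta)\Delta^2/2$. It remains to add the inequality $e^{-\Delta}-1+\Delta\ge(1-\eta)\Delta^2/2$.
\end{proof}

Let $P_s\in\mathbb Z^D$ have independent Poisson coordinates with mean $ms$, and define
\[
U(t,x)=-\log\EE\exp\big(-\eta\|B(x+P_{1-t}-m\one)\|_1\big).
\]
The columns of $B$ have $\ell_1$ norm at most $1$, so the increments $\Delta_i=U(t,x+e_i)-U(t,x)$ lie in $[-\eta,\eta]$. The backward equation for $e^{-U}$ reads $\partial_tU=m\sum_i(e^{-\Delta_i}-1)$. By Claim~\ref{cl:leg}, the drift of $U(t,N_t)$ under the policy is
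\[
m\sum_i\big(e^{-\Delta_i}-1+(1+y_{t,i})\Delta_i\big)\ge-\frac m\kappa\sum_i\ell(y_{t,i}).
\]
Since $U(1,x)=\eta\|B(x-m\one)\|_1$, it follows that
\[
\kappa\,U(0,0)\le\EE\Big[\kappa\eta\,\|B(N_1-m\one)\|_1+m\int_0^1\sum_i\ell(y_{t,i})\dd t\Big].
\]
As $\beta\kappa\eta\le1$, the shortfall \eqref{eq:short} is at least $\beta\kappa\,U(0,0)$.

Finally, a Poisson variable with mean $m$ takes each value with probability at most $m^{-1/2}$. Also, $\|Bx\|_1$ varies by at most $D$ on a unit cube. Hence
\[
e^{-U(0,0)}\le m^{-D/2}\sum_{x\in\mathbb Z^D}e^{-\eta\|Bx\|_1}\le m^{-D/2}e^{\eta D}\int_{\RR^D}e^{-\eta\|Bx\|_1}\dd x=\frac1{|\det B|}\Big(\frac{2e^\eta}{\eta\sqrt m}\Big)^D .
\]
Since $2e^\eta\le3$, this proves the second half of \eqref{eq:two}.
\end{proof}

\end{document}
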